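\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\def\M{\mathcal M}
\def\F{\mathcal F}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\PP{\mathbb P}
\def\ep{\epsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The lower bound problem for the Mabuchi energy\\ when the first Chern class is negative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection{Introduction and main theorems}

X. X. Chen introduced the $J$-flow in \cite{C04} in order to bound the Mabuchi energy from below on manifolds with $c_1<0$. On such a manifold, the Mabuchi energy of any K\"ahler class is an entropy plus the $J$ functional of a K\"ahler form, so a critical point of $J$ gives a lower bound \cite{C00}. We now know when this critical point exists \cite{SW,GC}. But its existence is only a sufficient condition. The natural necessary condition is K-semistability, which can fail when $c_1<0$ \cite{Ross}.

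Chen asked in \cite{C08} whether K-semistability implies a lower bound. C. Li proved that it does for the anticanonical class of a Fano manifold \cite{Li17}. Tian and Zhang have just found a toric surface on which it does not \cite{TZ}. This leaves the case for which the $J$-flow was designed. When $c_1<0$ there are no holomorphic vector fields, and the part of the Mabuchi energy that competes with the entropy is convex, so one might hope for a better answer.

We show that the case $c_1<0$ contains the whole problem.

\begin{theo}\label{main}
For every polarized manifold $(S,L_S)$ of positive dimension there is a polarized manifold $(X,L)$, with $K_X$ ample and $\dim X=\dim S+2$, having the following properties.
\begin{enumerate}
\item The Mabuchi energy of $(X,L)$ is bounded below if and only if that of $(S,L_S)$ is.
\item $(X,L)$ is K-semistable if and only if $(S,L_S)$ is.
\end{enumerate}
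\end{theo}

In particular, Chen's question has a negative answer in the setting of \cite{C00,C04}.

\begin{theo}\label{example}
In every dimension $n\ge4$ there is a K-semistable polarized manifold $(X,L)$, with $K_X$ ample, whose Mabuchi energy is not bounded below.
\end{theo}

We do not settle dimensions two and three. Theorem \ref{main}(2) uses a recent theorem of Trusiani \cite{Tr}. Theorem \ref{main}(1) and Theorem \ref{example} are independent of it.

The manifold $X$ is a branched cover of a $\PP^1$-bundle over $D=S\times\Sigma$, where $\Sigma$ is a curve. We tune the polarization so that the Mabuchi energy stays bounded above along a deformation to the normal cone of the zero section. By convexity, it then suffices to estimate the energy far out along this degeneration, where a long neck divides $X$ into two parts. The inner part has a circle action, and its energy is controlled by Mabuchi energies on $D$. The outer part has no circle action, but there the $J$ functional alone gives a lower bound. The main analytic step, Proposition \ref{cut}, cuts an arbitrary potential along the neck while losing only a bounded amount of energy.

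\subsection{Notation}

Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Let $(V,\omega)$ be compact K\"ahler of dimension $n$. A \emph{potential} is a bounded $\omega$-psh function $\varphi$. It is a \emph{K\"ahler potential} if $\omega_\varphi=\omega+dd^c\varphi$ is a smooth K\"ahler form. For a smooth closed $(1,1)$-form $\theta$, set $\tr_\omega\theta=n\,\theta\wedge\omega^{n-1}/\omega^n$, and let $c_\theta$ be the average of this function. Up to a factor $n!$, the functionals of \cite{C04} are given by $I(0)=J_\theta(0)=0$ and
\begin{equation}\label{IJ}
\begin{split}
I(\varphi)-I(\psi)&=\frac1{n+1}\sum_{j=0}^n\int(\varphi-\psi)\,\omega_\varphi^j\wedge\omega_\psi^{n-j},\\
J_\theta(\varphi)-J_\theta(\psi)&=\sum_{j=0}^{n-1}\int(\varphi-\psi)\,\theta\wedge\omega_\varphi^j\wedge\omega_\psi^{n-1-j}.
\end{split}
\end{equation}
They are Lipschitz for the sup norm $\|\cdot\|$, and
\begin{equation}\label{change}
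J_{\theta+dd^cy}(\varphi)=J_\theta(\varphi)+\int y\,(\omega_\varphi^n-\omega^n).
\end{equation}
Set $\hat J_\theta=J_\theta-c_\theta I$. For a positive measure $\nu$ set $\Ent(\nu)=\int\log(\nu/\omega^n)\,d\nu$. The Chen--Tian formula for the Mabuchi energy is
\[
\M(\varphi)=\Ent(\omega_\varphi^n)+\hat J_{-\Ric\omega}(\varphi).
\]
Changing the reference metric, the smooth volume form in $\Ent$, or the representative of $c_1(K_V)$ alters $\M$ by a bounded amount. Finally put $N(\varphi)=-I(\varphi-\sup\varphi)$, so that $0\le N(\varphi)\le C\|\varphi\|$.

\begin{defi}
Let $0\le\ep\le1$ and $\Gamma\ge0$. We say that $V$ satisfies $B(\ep,\Gamma)$ if $\M\ge-\ep N-\Gamma$ on all K\"ahler potentials.
\end{defi}

The letter $C$ denotes constants that depend only on the fixed geometric data, and never on $\ep$ or $\Gamma$. We often omit pull-backs from the notation.

\medskip
\noindent{\bf Historic remarks}: Several ingredients come from earlier work. Deformation to the normal cone is the test configuration of Ross and Thomas \cite{RT}. Momentum profiles with a double zero, in Calabi's ansatz, appear in \cite{ACGT,Sz09}. The elementary estimate for $\theta_1$ in Section 4 is of the same kind as the nefness criteria in \cite{HK}. The toric surface of Section 6 contains a parallelogram of the type discussed in \cite{D02,Sz08}. That a K-semistable toric surface can have unbounded Mabuchi energy is due to Tian and Zhang \cite{TZ}; we include a construction only to make Theorem \ref{example} self-contained.

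\section{Summary of known results on the space of K\"ahler potentials}

Let $\chi\ge0$ be a smooth closed $(1,1)$-form, and put $\M_\chi=\M+\hat J_\chi$. The next statement collects results of Chen \cite{C00b,C04}, Berman--Berndtsson \cite{BB} and Berman--Darvas--Lu \cite{BDL}. Here $d_1$ is Darvas' metric.

\medskip
\noindent{\bf Theorem A} {\it
\begin{enumerate}
\item Two potentials are joined by a unique bounded weak geodesic. The sup distance between two such geodesics is largest at an endpoint. Both $\M_\chi$ and $\hat J_\chi$ are convex along them.
\item If the endpoints $\varphi_0,\varphi_1$ are K\"ahler potentials, then
\[
-\|\varphi_1-\varphi_0\|\le\dot\varphi_0\le\varphi_1-\varphi_0,\qquad I(\varphi_1)-I(\varphi_0)=\int\dot\varphi_0\,\omega_{\varphi_0}^n .
\]
The increment of $\M_\chi$, or of $\hat J_\chi$, is at least its first variation at $\varphi_0$ in the direction $\dot\varphi_0$.
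\item The sets $\{\|\varphi\|\le r,\ \M_\chi(\varphi)\le\mu\}$ are $d_1$-compact. Every potential is a $d_1$-limit of K\"ahler potentials along which $\M_\chi$, $\hat J_\chi$ and $N$ converge.
\end{enumerate}}

The approximants in (3) are obtained by smoothing $\omega_\varphi^n$ and applying Yau's theorem, so they can be taken circle invariant if $\varphi$ is. By (3), the inequality $B(\ep,\Gamma)$ extends to all potentials.

\medskip
\noindent{\bf Theorem B} \cite{CC} {\it If $\M_\chi\ge\eta N-C$ for some $\eta>0$, then $\M_\chi$ has a critical point among K\"ahler potentials.}

\medskip
\noindent{\bf Theorem C} {\it Let $V$ be polarized.
\begin{enumerate}
\item {\rm\cite{BHJ}} A normal ample test configuration gives a ray of Fubini--Study potentials $\psi_t$ with $\|\psi_t\|=O(1+t)$ and $\omega_{\psi_t}\le e^{O(1+t)}\omega$. The limit of $\M(\psi_t)/t$ exists, and is at most a fixed positive multiple of the Donaldson--Futaki invariant.
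\item If $V$ is K-semistable, then for each $\ep>0$ it satisfies $B(\ep,\Gamma)$ for some $\Gamma$.
\end{enumerate}}

Part (2) combines three results. If its conclusion fails, there is a finite energy geodesic ray of negative Mabuchi slope \cite{DL}. This ray is maximal and has negative non-Archimedean Mabuchi energy \cite{Li22}. By the entropy regularization theorem of \cite{Tr}, some test configuration then has negative non-Archimedean Mabuchi energy, so $V$ is not K-semistable.

\medskip
\noindent{\bf Theorem D} \cite{DDL} {\it If $P$ is the largest potential below two potentials $\varphi$ and $\psi$, then $\omega_P^n\le 1_{\{P=\varphi\}}\omega_\varphi^n+1_{\{P=\psi\}}\omega_\psi^n$.}

\section{Construction of the manifold}

Put $n=\dim S+2$ and $v(\tau)=\tau^{n-1}$.

\begin{lem}\label{numbers}
There are rational numbers $0<c<s<2c$ such that the polynomials
\[
Q(\tau)=1+\int_1^\tau(cx-s)x^{n-2}dx,\qquad F(\tau)=\int_1^\tau Q
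\]
satisfy $Q(2)=F(2)=0$, and $F>0$ on $(1,2)$.
\end{lem}
\begin{proof}
The two equations say that $\int_1^2Q'=-1$ and $\int_1^2(\tau-1)Q'=0$. The second makes $s/c$ the mean of $\tau$ for the weight $(\tau-1)\tau^{n-2}$ on $[1,2]$. This exceeds the mean for the weight $\tau^{n-2}$, so the first equation gives $c>0$. The function $F$ is first concave and then convex, and $F(1)=F(2)=F'(2)=0$. Hence it is positive on $(1,2)$.
\end{proof}

Integration by parts gives
\begin{equation}\label{Lambda}
\Lambda(h):=h(1)+\int_1^2Q'h\,d\tau=\int_1^2Fh''\,d\tau .
\end{equation}
Thus $\Lambda$ vanishes on functions that are affine on $[1,2]$.

\medskip
\noindent{\bf The base.} Fix $c_0\in(s/2,c)$ and $a_0\in(1,2)$ with $a_0c_0>s$. Take a large integer $k$ and a K\"ahler form $\alpha_S\in c_1(kL_S)$. The average $\sigma$ of $-\tr_{\alpha_S}\Ric\alpha_S$ is rational and $O(1/k)$. We fix $k$ so that $s_\Sigma=s-\sigma$ lies in $(0,a_0c_0)$ and
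\begin{equation}\label{k}
K_S+kL_S\quad\text{and}\quad\frac{c-c_0}{2n}\,kL_S-K_S\quad\text{are ample.}
\end{equation}
Choose a curve $\Sigma$ of genus at least two and a line bundle $A_\Sigma$ with $\deg K_\Sigma=s_\Sigma\deg A_\Sigma$. Let $\alpha_\Sigma\in c_1(A_\Sigma)$ satisfy $\Ric\alpha_\Sigma=-s_\Sigma\alpha_\Sigma$. Set
\[
D=S\times\Sigma,\qquad A=kL_S+A_\Sigma,\qquad\alpha=\alpha_S+\alpha_\Sigma,\qquad\theta_D=-\Ric\alpha .
\]
The average of $\tr_\alpha\theta_D$ is $s$. On potentials pulled back from $S$, the functional $\M_D$ is a fixed positive multiple of $\M_S$.

\begin{lem}\label{product}
If $S$ satisfies $B(\ep,\Gamma)$, then $\M_D\ge-C\ep N-C(\Gamma+1)$ on $D$.
\end{lem}
\begin{proof}
On $S$, the functional $\hat J_{\alpha_S}$ is the difference of Aubin's two functionals, so $\hat J_{\alpha_S}\ge N/C_1-C$. Let $C_1\ep<\ep'\le C_1+1$. By Theorem B, $\M_S+\ep'\hat J_{\alpha_S}$ has a critical point, and the critical value is at least $-\Gamma-C$.

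The pull-back of this potential is critical for $\M_D+\ep'\hat J_{\alpha_S}$ on $D$, hence is a minimizer by Theorem A. So $\M_D+\ep'\hat J_{\alpha_S}\ge-C(\Gamma+1)$. Also $\hat J_{\alpha_S}\le CN$, because $J_{\alpha_S}\le0$ on nonpositive potentials. Let $\ep'$ decrease to $C_1\ep$.
\end{proof}

\noindent{\bf The bundle.} Let $W\to D$ be the $\PP^1$-bundle that compactifies the total space of $A^{-1}$. Call its zero and infinity sections $D_0$ and $D_\infty$. Then $D_\infty=D_0+A$ and $K_W=K_D-D_0-D_\infty$. For $0<a<b$ the class
\[
L_{a,b}=aA+(b-a)D_\infty
\]
is ample. Fix $l$ such that $lA$, and hence $lD_\infty$, is globally generated.

For a large rational number $b$ and for $a\in[a_0,2]$, put
\[
m=1+\frac{Q(b)}{v(b)},\qquad c_a=c+\frac{Q(a)}{\int_a^bv},
\]
\[
h_a(\tau)=\frac1{v(\tau)}\int_a^\tau(c_0x-s_\Sigma)x^{n-2}dx,\qquad\lambda_a=\frac{m-1-h_a(b)}{b-a}.
\]
As $b\to\infty$ we have $m=cb/n+O(1)$ and $h_a(b)=c_0b/n+O(1)$. Thus $\lambda_a\to(c-c_0)/n$ and $c_a\to c$, uniformly in $a$. Since $\frac1{n+1}>\frac{n-1}{n^2}$, we can fix $b$ so that, for all $a\in[a_0,2]$,
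\begin{equation}\label{b}
m>l(n+1),\qquad\lambda_a>\frac{c-c_0}{2n},\qquad\frac{c_a-c_0}{n+1}>\frac{n-1}{n}\lambda_a .
\end{equation}

\noindent{\bf The cover.} We use a Bloch--Gieseker covering. Choose $n+1$ general members of $|lD_\infty|$. They are smooth, cross normally, miss $D_0$, and define a morphism $W\to\PP^n$. Choose an integer $r\geq2$ with $rm/l\in\mathbb Z$, and set $j=rm/l-(n+1)(r-1)>0$.

Pull back the map $\PP^n\to\PP^n$ that raises the coordinates to the $r$-th power. The resulting cover of $W$ is smooth. Then take its double cover branched along the preimage of a general hypersurface of degree $2j$. Let $\pi:X\to W$ be a connected component of the result. It is smooth, and Hurwitz's formula gives
\[
K_X\equiv\pi^*(K_W+mD_\infty)=\pi^*\big((K_D+A)+(m-2)D_\infty\big).
\]
This class is ample by (\ref{k}) and (\ref{b}). We polarize $X$ by $L=\pi^*L_{1,b}$; passing to an integral multiple affects none of our statements.

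The morphism $W\to\PP^n$ contracts $D_0$ to a point outside the branch locus. So $\pi$ is a trivial covering over a neighbourhood of $D_0$.

\medskip
\noindent{\bf Potentials.} Let $\rho$ be the logarithm of the squared fibre norm on $A^{-1}$, with $dd^c\rho=\alpha$ away from $D_0\cup D_\infty$. Add a constant to $\rho$ so that $\pi$ is trivial over a neighbourhood of $\{\rho\le0\}$. A smooth volume form on $W$ is comparable to $e^{-|\rho|}\Omega$, where $\Omega=\alpha^{n-1}\wedge\frac{\sqrt{-1}}{2\pi}\partial\rho\wedge\bar\partial\rho$.

Potentials in the class $L_{a,b}$, on $W$ or on $X$, correspond to psh functions $\Phi$ on $\{|\rho|<\infty\}$ for which $\Phi-\max(a\rho,b\rho)$ is bounded. We say that $\Phi$ has \emph{type} $(a,b)$. We write $\|\Phi\|$ for the sup norm of this difference, and $\omega_\Phi$ for the extension of $dd^c\Phi$ with bounded local potentials.

Fix a smooth convex function $p$ with $p=0$ on $(-\infty,0]$ and $p'=1$ on $[1,\infty)$. Then $x_+-1\le p(x)\le x_+$. The forms
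\[
\gamma_0=dd^cp(-\rho),\qquad\gamma_\infty=dd^cp(\rho)\ge0
\]
extend smoothly to $W$ and represent $D_0$ and $D_\infty$. Put $\theta=\theta_D+(m-1)\gamma_\infty$, so that $\theta-\gamma_0$ represents $K_X$.

Suppose that $\Phi$ and $y$ are functions of $\rho$ alone, that $\omega=dd^c\Phi$ is K\"ahler, and that $y'=h(\tau)$, where $\tau=\Phi'(\rho)$. Then $\tau$ pushes $\omega^n$ forward to a multiple of $v\,d\tau$, and
\begin{equation}\label{trace}
\tr_\omega dd^cy=(vh)'/v,\qquad\tr_\omega\eta=\tau^{-1}\tr_\alpha\eta\quad\text{for forms $\eta$ on }D .
\end{equation}
Averaging these identities gives $c_\theta=c_a$ in the class $L_{a,b}$, $c_{\theta-\gamma_0}=c$ in $L_{1,b}$, and $c_{\theta_D-\gamma_0}=c$ in $L_{1,2}$. In particular,
\begin{equation}\label{MX}
\M_X(\Phi)=\Ent(\omega_\Phi^n)+J_{\theta-\gamma_0}(\Phi)-cI(\Phi)+O(1).
\end{equation}

\section{Estimates on the inner part}

Let $b'$ be $2$ or $b$. For potentials of type $(1,b')$ on $W$, define
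\[
\F(\Phi)=\Ent(\omega_\Phi^n)+J_{\theta_D-\gamma_0}(\Phi)-cI(\Phi).
\]
For $b'=2$ this is $\M_W+\hat J_{\gamma_\infty}$, up to a bounded term.

A circle invariant K\"ahler potential $\Phi(x,\rho)$, $x\in D$, has a partial Legendre transform $u(x,\tau)=\sup_\rho(\tau\rho-\Phi)$. It differs from
\[
u_0=(\tau-1)\log(\tau-1)+(b'-\tau)\log(b'-\tau)
\]
by a smooth function on $D\times[1,b']$. Primes denote $\tau$-derivatives. Put
\[
\psi_\tau=-u(\cdot,\tau)/\tau,\qquad\alpha_\tau=\alpha+dd^c\psi_\tau,\qquad\bar u(\tau)=-\tau I_D(\psi_\tau).
\]
At $\rho=u'$, with $\vartheta=\partial\rho-\partial_xu'$, we have
\[
\omega_\Phi=\tau\alpha_\tau+\frac{\sqrt{-1}}{2\pi u''}\,\vartheta\wedge\bar\vartheta .
\]
So positivity of $\omega_\Phi$ means that $u''>0$ and $\alpha_\tau>0$.

\begin{lem}\label{formula}
Up to an error bounded independently of $\Phi$, the quantity $\F(\Phi)/n$ equals
\[
\int_1^{b'}v\Big[\M_D(\psi_\tau)+\int_D\big((u')_+-\log u''\big)\alpha_\tau^{n-1}\Big]d\tau+\bar u(1)+\int_1^{b'}Q'\bar u\,d\tau .
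\]
\end{lem}
\begin{proof}
The measure $\omega_\Phi^n$ pushes forward to $nv\,\alpha_\tau^{n-1}d\tau$. Its density with respect to $\Omega$ is $nv\,\alpha_\tau^{n-1}/(u''\alpha^{n-1})$. Hence
\[
\Ent(\omega_\Phi^n)=n\int v\Big[\Ent(\alpha_\tau^{n-1})+\int_D(|u'|-\log u'')\alpha_\tau^{n-1}\Big]d\tau+O(1).
\]
Along a path of potentials, $\dot\Phi=-\dot u=\tau\dot\psi_\tau$. Comparing first variations gives, up to constants,
\[
I(\Phi)=-n\int v\bar u\,d\tau,\qquad J_{\theta_D}(\Phi)=n\int vJ_{\theta_D}(\psi_\tau)\,d\tau,
\]
and here $J_{\theta_D}(\psi_\tau)=\hat J_{\theta_D}(\psi_\tau)-s\bar u/\tau$. As currents on $W$, we have $\gamma_0=[D_0]+dd^cp(-\rho)$. The potential induced on $D_0$ is $\psi_1$. So the integration by parts in (\ref{change}) gives
\[
J_{\gamma_0}(\Phi)=-n\bar u(1)+\int(-\rho)_+\,\omega_\Phi^n+O(1).
\]
Combine these formulas, using $Q'=v(c-s/\tau)$.
\end{proof}

\begin{prop}\label{inner}
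If $S$ satisfies $B(\ep,\Gamma)$, then every potential $\Phi$ of type $(1,2)$ on $W$ satisfies $\F(\Phi)\ge-C(\ep\|\Phi\|+\Gamma+1)$.
\end{prop}
\begin{proof}
First let $\Phi$ be an invariant K\"ahler potential. Differentiating twice and integrating by parts on $D$,
\[
\bar u''=\int_Du''\alpha_\tau^{n-1}+(n-1)\tau\int_D\frac{\sqrt{-1}}{2\pi}\partial\psi_\tau'\wedge\bar\partial\psi_\tau'\wedge\alpha_\tau^{n-2}\ge\int_Du''\alpha_\tau^{n-1}.
\]
We also have $Fu''-v\log u''\ge v+v\log(F/v)$, and the right side is integrable on $[1,2]$. Lemma \ref{formula} and (\ref{Lambda}) therefore give
\[
\F(\Phi)\ge n\int_1^2v\,\M_D(\psi_\tau)\,d\tau-C .
\]
Normalize $\sup(\Phi-\max(\rho,2\rho))=0$. Then $\psi_\tau\le0$, so
\[
\int vN(\psi_\tau)\,d\tau\le\int v\bar u\,d\tau\le C(N(\Phi)+1).
\]
By Lemma \ref{product}, $\F(\Phi)\ge-C(\ep N(\Phi)+\Gamma+1)$. By Theorem A(3), the same holds for all invariant potentials.

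Now let $\Phi$ be arbitrary, with finite entropy. If a potential is invariant under rotation by $2\pi/2^i$, then the geodesic midpoint between it and its rotation by $2\pi/2^{i+1}$ is invariant under the latter rotation. This step increases neither $\M_W+\hat J_{\gamma_\infty}$ nor the sup distance to an invariant reference potential. Iterate, starting from $\Phi$, and take a limit by Theorem A(3). The limit is circle invariant, so the general case follows.
\end{proof}

Next we estimate $\M_X$ from above. Let $f$ be a smooth function on $D\times[1,b]$ that is convex in $\tau$, affine in $\tau$ near $\tau=1$, and zero for $\tau\ge2$. Assume that each $-f(\cdot,\tau)/\tau$ is a K\"ahler potential on $D$, and put $\bar f=-\tau I_D(-f/\tau)$. Then $u_0+f$ is the transform of a K\"ahler potential $\Phi^f$ of type $(1,b)$ on $W$. We pull it back to $X$.

\begin{prop}\label{upper}
We have $\|\Phi^f\|\le\|f\|+C$ and
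\[
\M_X(\Phi^f)\le C_2\Big(\int_1^2v\,\M_D(-f/\tau)\,d\tau+\Lambda(\bar f)\Big)+C,\qquad C_2=n\deg\pi .
\]
\end{prop}
\begin{proof}
The first bound is immediate from the Legendre transform. The pull-back of a volume form on $W$ is at most a constant times a volume form on $X$. So (\ref{MX}) gives
\[
\M_X(\Phi^f)\le\deg\pi\,\big(\F(\Phi^f)+(m-1)J_{\gamma_\infty}(\Phi^f)\big)+C,
\]
where the right side is computed on $W$. Since $f\ge0$, we have $\Phi^f\le\Phi^0$, and hence $J_{\gamma_\infty}(\Phi^f)\le C$. Now apply Lemma \ref{formula}, noting that $u'\le u_0'$ and $u''\ge u_0''$.
\end{proof}

We can now prove the ``only if'' statements in Theorem \ref{main}.

\begin{proof}
Let $\psi$ be a K\"ahler potential on $S$, and let $0<\delta<1/4$. Choose a cut-off $0\le\zeta(\tau)\le1$ that equals $1$ for $\tau\le2-2\delta$ and $0$ for $\tau\ge2-\delta$, with $|(\tau\zeta)''|\le C_3\delta^{-2}$. Choose a smooth $q(\tau)$ that vanishes for $\tau\ge2$, such that $0\le q''\le1$, the support of $q''$ lies in $[2-3\delta,2]$, and $q''=1$ on $[2-2\delta,2-\delta]$. Proposition \ref{upper} applies to
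\[
f=Tq-\tau\zeta\psi,\qquad T=C_3\delta^{-2}\|\psi\|.
\]
Since $F$ has a double zero at $2$, we have $\Lambda(Tq)\le CT\delta^3$. On $[1,2]$, the function $\tau I_D(\zeta\psi)$ differs from the linear function $\tau I_D(\psi)$ only on $[2-2\delta,2]$, and there by at most $C\|\psi\|$. Therefore
\begin{equation}\label{up}
\M_X(\Phi^f)\le C_2\int_1^2v\,\M_D(\zeta\psi)\,d\tau+C\delta\|\psi\|+C,\qquad\|\Phi^f\|\le C\delta^{-1}\|\psi\|+C.
\end{equation}

Fix $\psi$ and let $\delta\to0$. We get $\inf\M_X\le\kappa\M_S(\psi)+C$ for a fixed $\kappa>0$. So a lower bound on $X$ gives one on $S$.

Suppose next that $S$ is not K-semistable. Theorem C(1) gives a ray with $\M_S(\psi_t)\le-\eta t$ for large $t$, where $\eta>0$. The bounds on $\psi_t$ and $\omega_{\psi_t}$ give $\M_D(\zeta\psi_t)\le O(t)$, uniformly for $0\le\zeta\le1$. For a small fixed $\delta$ and large $t$, (\ref{up}) produces potentials on $X$ with sup norm $O(t)$ and energy at most $-\kappa\eta t/2$. By Theorem C(2), $X$ is not K-semistable.
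\end{proof}

\section{The $J$ functional on the outer part}

The class of $\theta$ need not be nef, since it restricts to $K_D$ on $D_0$. We split it into a semipositive part, for which the $J$-equation has an explicit solution, and a remainder, for which only an upper bound is needed. Put $\Xi_a=a\rho+(b-a)p(\rho)$.

\begin{prop}\label{outer}
For all $a\in[a_0,2]$ and all potentials $\Psi$ of type $(a,b)$ on $X$,
\[
\hat J_\theta(\Psi)-\hat J_\theta(\Xi_a)\ge2\int_X\log\big(1+(-\rho)_+\big)\,\omega_\Psi^n-C .
\]
\end{prop}
\begin{proof}
Take as reference the form $\omega=dd^c\big(a\rho+(b-a)\log(1+e^\rho)\big)$. It is K\"ahler on $W$ and semipositive on $X$, and its potential is within $C$ of $\Xi_a$. Write $\omega_\Psi=\omega+dd^c\varphi$ with $\sup\varphi=0$. All the forms below depend continuously on $a$, so the constants are uniform.

The derivative $h_a'$ has the form $c_0/n+\mathrm{const}\cdot\tau^{-n}$, and $h_a'(a)=c_0-s_\Sigma/a>0$. So $h_a'>0$ on $[a,b]$, while $h_a(a)=0$. Define $y(\rho)$ by $y'=h_a(\tau)$. Then
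\[
\theta_0=s_\Sigma\alpha_\Sigma+dd^cy
\]
is a smooth semipositive form in the class $K_\Sigma+h_a(b)D_\infty$. By (\ref{trace}), $n\theta_0\wedge\omega^{n-1}=c_0\omega^n$. It follows that $\hat J_{\theta_0}(\varphi)\ge0$. Indeed, for K\"ahler potentials $\varphi$, apply Theorem A(2) starting from K\"ahler forms on $X$ that converge smoothly to $\omega$. The general case follows by approximation.

By (\ref{k}) and (\ref{b}), the class $\lambda_aaA-K_S$ contains a K\"ahler form $\eta_a$ on $D$. Put $\theta_1=\lambda_a\omega-\eta_a$. Then $\theta_0+\theta_1$ is cohomologous to $\theta$, and $c_{\theta_1}=c_a-c_0$.

The numbers $e_j=\int(-\varphi)\,\omega_\varphi^j\wedge\omega^{n-j}$ increase with $j$, and $0\le e_0\le C$. Thus $\sum_1^{n-1}e_j\le\frac{n-1}n\sum_1^ne_j$. Since $\theta_1\le\lambda_a\omega$, the last condition in (\ref{b}) gives, for some fixed $\eta>0$,
\[
\hat J_{\theta_1}(\varphi)\ge-\lambda_a\sum_{j=0}^{n-1}e_j+\frac{c_a-c_0}{n+1}\sum_{j=0}^ne_j\ge\eta e_n-C .
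\]
So $\hat J_\theta(\varphi)\ge\eta e_n-C$.

For a small fixed $\delta>0$, the function $w=-\delta(1+p(-\rho))^{1/4}$ is $\omega$-psh. It has full Monge--Amp\`ere mass, and $\omega_w^n\le C(1+|\rho|)^{-7/4}\Omega$. Hence $-I(w)\le\int|w|\,\omega_w^n\le C$. Concavity of $I$ gives $I(w)-I(\varphi)\le\int(w-\varphi)\omega_\varphi^n$, and so $\int(-w)\,\omega_\varphi^n\le e_n+C$. Finally, $2\log(1+(-\rho)_+)\le-\eta w+C$.
\end{proof}

\section{Cutting along the neck}

Consider the potentials of type $(1,b)$
\[
\Phi_t=2\rho+p(-t-\rho)+(b-2)p(\rho),\qquad t\ge0.
\]
As a function of $(t,\rho)$, this is convex, increasing in $\rho$, and has Hessian of rank at most one. So $\Phi_t$ is a weak geodesic ray on $X$. It equals $2\rho$ on the \emph{neck} $\{-t\le\rho\le0\}$.

In this section $R\ge1$ and $t\ge K_0R$, where $K_0=24/(2-a_0)$. Constants do not depend on $R$ or $t$. Put
\[
\beta=\big(\min(\rho+t,-\rho)\big)_+ .
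\]

\begin{lem}\label{neck}
Let $\omega_1,\dots,\omega_n$ be closed positive $(1,1)$-currents on $X$ with bounded local potentials, whose classes lie in a fixed bounded set. Suppose that on the neck $\omega_i=\tau_i\alpha+dd^cu_i$, with $\tau_i\in\{1,2\}$ and $|u_i|\le CR$. Then
\[
\int\beta\,\omega_1\wedge\dots\wedge\omega_n\le CR .
\]
\end{lem}
\begin{proof}
Since $\alpha^n=0$, telescoping gives $\omega_1\wedge\dots\wedge\omega_n=\sum dd^cu_i\wedge T_i$ on the open neck. Each $T_i$ is a product of some of the $\omega_j$ and the $\tau_j\alpha$, and so is closed and positive on all of $X$.

Approximate $\beta$ uniformly by smooth functions $\tilde\beta(\rho)$ supported in the open neck, with $|\tilde\beta'|\le1$ and $\int|\tilde\beta''|\le4$. Choose a smooth $y(\rho)$ with $1\le y'\le6$ and with $y''\ge|\tilde\beta''|$ compactly supported. Then $\pm dd^c\tilde\beta\le dd^cy$, and $dd^cy$ extends to a smooth closed semipositive form of bounded class. Therefore
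\[
\int\tilde\beta\,\omega_1\wedge\dots\wedge\omega_n=\sum\int u_i\,dd^c\tilde\beta\wedge T_i\le CR\sum\int_Xdd^cy\wedge T_i\le CR .\qedhere
\]
\end{proof}

For two potentials of the same type, write
\[
\cD(\Psi_1,\Psi_2)=(J_\theta-cI)(\Psi_1)-(J_\theta-cI)(\Psi_2).
\]
By (\ref{IJ}), this is the integral of $\Psi_1-\Psi_2$ against a signed measure of bounded total variation. On the neck, $\theta=\theta_D$ lies between $\pm C\alpha$. Suppose that both potentials are $2\rho+O(R)$ on the neck. By Lemma \ref{neck}, any set on which
\begin{equation}\label{small}
|\Psi_1-\Psi_2|\le C\frac Rt(R+\beta)
\end{equation}
contributes only $O(R^2/t)$ to $\cD(\Psi_1,\Psi_2)$.

\begin{prop}\label{cut}
Let $\Phi$ be a potential on $X$ with $|\Phi-\Phi_t|\le R$. There is a potential $P$ with $|P-\Phi_t|\le2R$, equal to $\Phi_t-2R$ on $\{\rho\ge-t/2\}$, such that
\[
\M_X(\Phi)\ge\M_X(P)-C-C\,\frac{R(R+\log t)}{t}.
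\]
\end{prop}
\begin{proof}
We may assume that $\Phi$ has finite entropy. Put $U=\{\rho>-t/4\}$.

\smallskip
\emph{Step 1: the envelope.} Let $\Theta=\Phi_{t/2}-2R$, and let $P$ be the largest potential below $\Phi$ and $\Theta$. We have $\Phi_t\le\Phi_{t/2}\le\Phi_t+t/2$, with equality on the left for $\rho\ge-t/2$. Hence $\Phi_t-2R\le P\le\Phi$, and $P=\Phi_t-2R<\Phi$ on $\{\rho\ge-t/2\}$.

Put $\lambda=6R/t$. Since $\Theta-t/2\le\Phi\le\Theta+3R$, the potential $(1-\lambda)\Phi+\lambda(\Theta-t/2)$ lies below both $\Phi$ and $\Theta$. So on $\{\rho\le-t/2\}$,
\begin{equation}\label{close}
0\le\Phi-P\le\lambda(\Phi-\Theta+t/2)\le\frac{6R}t(3R+1+\beta).
\end{equation}
Where $-t/2\le\rho\le-t/4$ we have $\beta\ge t/4$. Thus the pair $\Phi,P$ satisfies (\ref{small}) on all of $X\setminus U$.

\smallskip
\emph{Step 2: the entropy.} By Theorem D, we can write
\[
\omega_P^n=\mu_1+\mu_2,\qquad0\le\mu_1\le1_{\{\rho<-t/2\}}\omega_\Phi^n,\qquad0\le\mu_2\le\omega_\Theta^n .
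\]
Put $\nu=\omega_\Phi^n-\mu_1\ge0$. The function $g=p(-\rho)-p(-t-\rho)$ is smooth on $X$, and $0\le g\le\min((-\rho)_+,t)$.

The measure $\omega_\Theta^n$ is supported where $\rho\in[-t/2-1,-t/2]\cup[0,1]$, and its density with respect to the fixed volume form is at most $Ce^g$. The integral of $e^g(1+\beta)^{-2}$ against that volume form is at most $C$. Using Jensen's inequality for the second bound, we get
\[
\Ent(\mu_2)\le\int g\,d\mu_2+C,\qquad\Ent(\nu)\ge\int\big(g-2\log(1+\beta)\big)d\nu-C .
\]
For $x,y\ge0$ we have
\[
0\le(x+y)\log(x+y)-x\log x-y\log y\le(x+y)\log2 .
\]
So entropy is additive up to a bounded error. As $\nu-\mu_2=\omega_\Phi^n-\omega_P^n$, it follows that
\[
\Ent(\omega_\Phi^n)-\Ent(\omega_P^n)\ge\int g\,(\omega_\Phi^n-\omega_P^n)-2\int\log(1+\beta)\,d\nu-C .
\]

By (\ref{change}), the first integral on the right is $J_{\gamma_0-\gamma}(\Phi)-J_{\gamma_0-\gamma}(P)$, where $\gamma$ is the smooth extension of $dd^cp(-t-\rho)$. The form $\gamma$ is supported in $\{\rho\le-t\}$, and $\gamma+\alpha$ is semipositive of class $D_\infty$. By (\ref{close}), $J_\gamma(\Phi)-J_\gamma(P)=O(R^2/t)$. With (\ref{MX}), we conclude that
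\begin{equation}\label{s2}
\M_X(\Phi)-\M_X(P)\ge\cD(\Phi,P)-2\int\log(1+\beta)\,d\nu-C-CR^2/t .
\end{equation}

\emph{Step 3: the energy.} Put $a=2-24R/t\in[a_0,2]$ and $\ell=a\rho-9R$. Then $\ell-2\rho$ equals $-3R$ at $\rho=-t/4$, and $3R$ at $\rho=-t/2$. So for $\Psi=\Phi$ or $\Psi=P$, the formula
\[
\Psi^\sharp=\begin{cases}\Psi,&\rho\ge-t/4,\\ \max(\Psi,\ell),&-t/2\le\rho\le-t/4,\\ \ell,&\rho\le-t/2\end{cases}
\]
defines a potential of type $(a,b)$. The integrands of $\cD(\Phi,P)$ and $\cD(\Phi^\sharp,P^\sharp)$ agree on $U$, and both pairs satisfy (\ref{small}) off $U$. So these two quantities differ by $O(R^2/t)$.

Let $\Xi=\Xi_a-2R$. The pair $P^\sharp,\Xi$ satisfies (\ref{small}) on $\{\rho\ge-t/2\}$, because $P^\sharp-\Xi=(2-a)(\rho-p(\rho))$ on $U$. On $\{\rho<-t/2\}$ all the forms involved come from $D$, so the measure defining $\cD(P^\sharp,\Xi)$ vanishes there. Hence $\cD(P^\sharp,\Xi)=O(R^2/t)$.

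Finally, $|\Phi^\sharp-\Xi|\le CR$, and $c_a-c=O(R/t)$ since $Q(2)=0$. Proposition \ref{outer} now gives
\begin{equation}\label{s3}
\begin{split}
\cD(\Phi,P)&\ge\hat J_\theta(\Phi^\sharp)-\hat J_\theta(\Xi)-CR^2/t\\
&\ge2\int_U\log(1+\beta)\,d\nu-C-CR^2/t .
\end{split}
\end{equation}
Here we used that $\nu=\omega_{\Phi^\sharp}^n$ and $\beta=(-\rho)_+$ on $U$.

\smallskip
\emph{Step 4: the remaining mass.} The measure $\mu_2\le\omega_P^n$ is supported in $\{\rho\ge-t/2-1\}$. By Lemma \ref{neck},
\[
\nu(X)=\mu_2(X)\le\omega_P^n(U)+CR/t .
\]
The measures $\omega_{\Phi^\sharp}^n$ and $\omega_{P^\sharp}^n$ have the same total mass and vanish on $\{\rho<-t/2\}$. By Lemma \ref{neck}, each has mass $O(R/t)$ off $U$. So $\nu(U)=\omega_\Phi^n(U)=\omega_P^n(U)+O(R/t)$. It follows that $\nu(X\setminus U)\le CR/t$, and
\[
\int_{X\setminus U}\log(1+\beta)\,d\nu\le C\,\frac{R\log t}t .
\]
Together with (\ref{s2}) and (\ref{s3}), this proves the proposition.
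\end{proof}

We now complete the proof of Theorem \ref{main}.

\begin{proof}
Suppose that $S$ satisfies $B(\ep,\Gamma)$. Apply Proposition \ref{upper} to a smooth convex function $f(\tau)$ that vanishes for $\tau\ge2$, is affine near $1$, and is within $1$ of $2t(2-\tau)_+$. Since $\Lambda$ vanishes on affine functions, we obtain a potential $\Phi^f$ with
\[
|\Phi^f-\Phi_{2t}|\le C_4,\qquad\M_X(\Phi^f)\le C .
\]

Let $\Psi$ be any K\"ahler potential on $X$. Put $R=1+C_4+\sup|\Psi-\Phi_0|$, and take $t\ge K_0R$. Let $\Phi$ be the midpoint of the geodesic from $\Psi$ to $\Phi^f$. By Theorem A(1),
\[
|\Phi-\Phi_t|\le R,\qquad\M_X(\Psi)\ge2\M_X(\Phi)-C .
\]
Let $P$ be given by Proposition \ref{cut}. Over $\{\rho\le0\}$ the covering $\pi$ is trivial. On its $i$-th sheet, $P+2R$ equals $2\rho$ near $\rho=0$. Extending by $2\rho$ gives a potential $P_i$ of type $(1,2)$ on $W$, with $\|P_i\|\le Ct$.

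We have $P+2R=\Phi_0$ on $\{\rho\ge0\}$, and $\gamma_\infty=0$ on $\{\rho\le0\}$. Compute the energies by (\ref{IJ}), relative to $\Phi_0$ on $X$ and to $2\rho+p(-\rho)$ on $W$. This gives $\M_X(P)=\sum_i\F(P_i)+O(1)$. By Proposition \ref{inner}, for every $t\ge K_0R$,
\begin{equation}\label{final}
\M_X(\Psi)\ge-C\Big(\ep t+\Gamma+1+\frac{R(R+\log t)}t\Big).
\end{equation}

If $\M_S$ is bounded below, take $\ep=0$ and let $t\to\infty$. This proves (1).

Suppose instead that for each $\ep>0$ the manifold $S$ satisfies $B(\ep,\Gamma)$ for some $\Gamma$. For any $K\ge K_0$, take $t=KR$ and $\ep=K^{-2}$ in (\ref{final}). We get
\[
\liminf_{\|\Psi\|\to\infty}\frac{\M_X(\Psi)}{\|\Psi\|}\ge-\frac CK .
\]
Since $K$ is arbitrary, $X$ is K-semistable by Theorem C(1). By Theorem C(2), this proves (2).
\end{proof}

\section{K-semistable manifolds with no lower bound}

For a Delzant polygon $\Pi$ with lattice boundary measure $d\sigma$, put
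\[
\cL(f)=\int_{\partial\Pi}f\,d\sigma-\int_\Pi f\,dx\,dy .
\]

\begin{prop}\label{polygon}
There is a rational Delzant polygon $\Pi$ with $\Pi\cap\{|y|\le1\}=[-1,1]^2$ such that $\cL(f)\ge0$ for every continuous convex $f$. Equality holds if $f$ depends only on $y$ and is affine on each of $\{y\ge1\}$ and $\{y\le-1\}$.
\end{prop}
\begin{proof}
For convex $f$ we have
\begin{equation}\label{HH}
\int_{-w}^wf\,dx\le w\big(f(-w)+f(w)\big).
\end{equation}
So the square contributes a nonnegative amount to $\cL(f)$, and contributes zero if $f=f(y)$. It suffices to construct an upper cap whose contribution is nonnegative on convex functions, and hence zero on affine ones. We reflect it to get the lower cap.

\smallskip
\emph{The cap.} It is symmetric in $x$. For a large integer $l$, the outer normals of its right half, from the bottom up, are
\[
(1,1),\dots,(1,l),\quad(6,6l+1),(5,5l+1),\dots,(1,l+1),\quad(0,1).
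\]
With $(1,0)$ placed first, consecutive normals form a basis of $\mathbb Z^2$.

Let $z$ be $l$ times the depth below the top edge, and multiply all measures by $l$. The area becomes $dx\,dz$, a side edge with normal $(i,j)$ carries $dz/i$, and the top carries $l\,dx$. Call the resulting functional $\cL_l$.

Let $z_1>\dots>z_{l+6}>0$ be the depths of the lower ends of the slanted edges. The half-width of the cap and the density on its sides are
\[
w(z)=1-\frac1l\sum\kappa_i(z_i-z)_+,\qquad\varrho(z)=1+\sum\delta_i1_{\{z<z_i\}} .
\]
Here $(\kappa_i,\delta_i)=(1,0)$ for $i\le l$, and $(\kappa_{l+1},\delta_{l+1})=(\frac16,-\frac56)$. For the last five indices, $\kappa_i=\delta_i$ are fixed positive rationals with sum $\frac56$. The functional $\cL_l$ vanishes on affine functions exactly when
\begin{equation}\label{moments}
\frac1{2l}\sum\kappa_iz_i^2+\sum\delta_iz_i+l\,w(0)=0,\qquad\frac1{6l}\sum\kappa_iz_i^3+\frac12\sum\delta_iz_i^2=0 .
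\end{equation}

Take $z_i=Z_1-i/l^2$ for $i\le l$, then $z_{l+1}=Z_2$, and $z_{l+1+i}=Z_3-i/l^2$ for $1\le i\le5$. Impose also $w(0)=l^{-2}$, and substitute this in (\ref{moments}). As $l\to\infty$, the three equations converge in $C^1$ to
\[
Z_1=1,\qquad\tfrac12Z_1^2=\tfrac56(Z_2-Z_3),\qquad\tfrac16Z_1^3=\tfrac5{12}(Z_2^2-Z_3^2).
\]
This system has the nondegenerate solution $(1,\frac{19}{30},\frac1{30})$. So there is a nearby real solution for large $l$.

\smallskip
\emph{Rationality.} Write $z_1,\dots,z_8$ as $m_1\pm u_{1i}$ and $z_9,\dots,z_{16}$ as $m_2\pm u_{2i}$, where $1\le i\le4$. The $u_{ri}$ enter (\ref{moments}) only through the terms $(U_1+U_2)/l$ and $(m_1U_1+m_2U_2)/l$, where $U_r=\sum_iu_{ri}^2$.

Move $m_1$, $m_2$ and the other depths slightly, to rational values. As $m_1\ne m_2$, we can solve (\ref{moments}) for nearby positive rationals $U_1,U_2$. By Lagrange's four squares theorem, each sphere $\sum_iu_{ri}^2=U_r$ has a rational point, and so its rational points are dense. Thus (\ref{moments}) has rational solutions as close as we like to the real one.

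\smallskip
\emph{The limit.} As $l\to\infty$, the caps converge to the triangle $|x|\le z\le1$. The mass of the top edge tends to zero, and $\varrho$ tends to $\varrho_\infty=1-\frac561_{[1/30,19/30]}$. Let $\cL_\infty$ be the limit functional.

By (\ref{moments}), $\varrho_\infty-z=G''$ for a function $G$ with $G=G'=0$ at $0$ and at $1$. The signs of $G''$ are successively $+,-,+$, so $G>0$ on $(0,1)$. By (\ref{HH}),
\[
\cL_\infty(f)\ge\int_0^1G''(z)\big(f(z,z)+f(-z,z)\big)dz\ge0
\]
for convex $f$. Let $f=e_+$, where $e$ is affine and changes sign in the triangle. If $e$ depends on $x$, the first inequality is strict. Otherwise the second is.

\smallskip
\emph{Positivity for large $l$.} It is enough to test $\cL_l$ on piecewise linear convex $f$. Replacing $f$ by the largest convex function with the same values on the boundary of the cap does not increase $\cL_l$. The new function is piecewise linear with all vertices on the boundary. So it is an affine function plus a sum of functions $e_+$, and it is enough to test $\cL_l$ on these.

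Suppose that $\cL_l((e_l)_+)<0$ along a subsequence. Each $e_l$ changes sign in the cap, so we may assume that $|\nabla e_l|=1$ and $e_l\to e$. By the previous paragraph, $e$ does not change sign in the triangle. Since $\cL_l((e_l)_+)=\cL_l((-e_l)_+)$, we may assume that $e\le0$ there.

If $e$ vanishes on the whole base $z=1$, then $(e_l)_+$ is supported in $\{z>2/3\}$ for large $l$. There $\varrho=1\ge w$, so (\ref{HH}) gives $\cL_l((e_l)_+)\ge0$.

Otherwise, $\{e_l>0\}$ meets each horizontal segment of the cap in an interval of uniformly small length. The integral of $(e_l)_+$ over the segment is then at most $o(1)$ times the sum of its endpoint values. As $\varrho\ge\frac16$, we again get $\cL_l((e_l)_+)\ge0$. Both cases give a contradiction.
\end{proof}

Finally, we prove Theorem \ref{example}.

\begin{proof}
Let $S_0$ be the toric surface of Proposition \ref{polygon}, with its rational polarization. By \cite{D02}, the Mabuchi energy of the invariant metric with symplectic potential $u$ is, up to normalization,
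\[
-\int_\Pi\log\det D^2u+\cL(u).
\]
Take a smooth convex $f(y)$ with $f''\not\equiv0$ supported in $(-1,1)$. Replacing $u$ by $u+tf$ changes the energy by $-\int_\Pi\log(1+tf''u^{yy})$, where $u^{yy}>0$ is the $yy$ entry of $(D^2u)^{-1}$. This tends to $-\infty$.

For a smooth function $a$ on $\Pi$, put $\cL_a(f)=\int_{\partial\Pi}f\,d\sigma-\int_\Pi af$. By \cite{LLS}, $a$ is the scalar curvature of an invariant metric, in Abreu's normalization, if and only if $\cL_a$ is uniformly stable. This means that $\cL_a$ vanishes on affine functions, and that for some $\lambda>0$ we have $\cL_a(f)\ge\lambda\int_{\partial\Pi}f\,d\sigma$ for all piecewise linear convex $f\ge0$ vanishing at a fixed interior point.

If $a$ is the scalar curvature of some invariant metric and $0<\ep\le1$, then $(1-\ep)\cL+\ep\cL_a$ is uniformly stable. So $1+\ep(a-1)$ is also a scalar curvature.

Now let $S=S_0\times\PP^{n-4}$, with a product polarization. Its Mabuchi energy is unbounded below. For each $\ep>0$ it has a metric $\omega$ whose scalar curvature is within $\ep$ of its average. Take $\omega$ as reference and normalize $\sup\varphi=0$. Then Theorem A(2) gives $\dot\varphi_0\le0$ and
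\[
\M(\varphi)\ge\ep\int\dot\varphi_0\,\omega^{\dim S}=-\ep N(\varphi).
\]
Changing the reference metric alters $\M$ and $N$ by bounded amounts. So for each $\ep>0$, the manifold $S$ satisfies $B(\ep,\Gamma)$ for some $\Gamma$.

Let $X$ be the $n$-dimensional manifold built from $S$ in Section 2. It has ample canonical bundle. It is K-semistable by the argument following (\ref{final}). Its Mabuchi energy is unbounded below by Theorem \ref{main}(1).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACGT} V. Apostolov, D. Calderbank, P. Gauduchon and C. T\o nnesen-Friedman. Hamiltonian 2-forms in K\"ahler geometry III. Invent. Math. 173 (2008).
\bibitem{BB} R. Berman and B. Berndtsson. Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics. J. Amer. Math. Soc. 30 (2017).
\bibitem{BDL} R. Berman, T. Darvas and C. H. Lu. Convexity of the extended K-energy and the large time behavior of the weak Calabi flow. Geom. Topol. 21 (2017).
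\bibitem{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson. Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry. J. Eur. Math. Soc. 21 (2019).
\bibitem{C00} X. X. Chen. On the lower bound of the Mabuchi energy and its application. Int. Math. Res. Not. (2000).
\bibitem{C00b} X. X. Chen. The space of K\"ahler metrics. J. Differential Geom. 56 (2000).
\bibitem{C04} X. X. Chen. A new parabolic flow in K\"ahler manifolds. Comm. Anal. Geom. 12 (2004).
\bibitem{C08} X. X. Chen. Space of K\"ahler metrics (IV): on the lower bound of the K-energy. arXiv:0809.4081.
\bibitem{CC} X. X. Chen and J. Cheng. On the constant scalar curvature K\"ahler metrics (II): existence results. J. Amer. Math. Soc. 34 (2021).
\bibitem{GC} G. Chen. The J-equation and the supercritical deformed Hermitian--Yang--Mills equation. Invent. Math. 225 (2021).
\bibitem{DDL} T. Darvas, E. Di Nezza and C. H. Lu. Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity. Anal. PDE 11 (2018).
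\bibitem{DL} T. Darvas and C. H. Lu. Geodesic stability, the space of rays and uniform convexity in Mabuchi geometry. Geom. Topol. 24 (2020).
\bibitem{D02} S. K. Donaldson. Scalar curvature and stability of toric varieties. J. Differential Geom. 62 (2002).
\bibitem{HK} Y. Hashimoto and J. Keller. About J-flow, J-balanced metrics, uniform J-stability and K-stability. arXiv:1705.02000.
\bibitem{LLS} A.-M. Li, Z. Lian and L. Sheng. Extremal metrics on toric manifolds and homogeneous toric bundles. arXiv:2110.08491.
\bibitem{Li17} C. Li. Yau--Tian--Donaldson correspondence for K-semistable Fano manifolds. J. Reine Angew. Math. 733 (2017).
\bibitem{Li22} C. Li. Geodesic rays and stability in the cscK problem. Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem{Ross} J. Ross. Unstable products of smooth curves. Invent. Math. 165 (2006).
\bibitem{RT} J. Ross and R. Thomas. An obstruction to the existence of constant scalar curvature K\"ahler metrics. J. Differential Geom. 72 (2006).
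\bibitem{SW} J. Song and B. Weinkove. On the convergence and singularities of the $J$-flow with applications to the Mabuchi energy. Comm. Pure Appl. Math. 61 (2008).
\bibitem{Sz08} G. Sz\'ekelyhidi. Optimal test-configurations for toric varieties. J. Differential Geom. 80 (2008).
\bibitem{Sz09} G. Sz\'ekelyhidi. The Calabi functional on a ruled surface. Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{TZ} G. Tian and K. Zhang. On the geometry of K-semistable manifolds. arXiv:2612.01921.
\bibitem{Tr} A. Trusiani. A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations. arXiv:2605.30063.
\end{thebibliography}

\end{document}
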